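\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-\baselineskip}%
  {0.5\baselineskip}{\normalfont\normalsize\bfseries\centering}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{2ex}%
  {-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother

\begin{document}
\title{\large\bfseries Crossing Numbers in Quadratic Time, Without Grids or Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Grohe's theorem that, for each fixed $k$,
quadratic time suffices to find a drawing of a graph with at most $k$
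crossings or to establish that there is none. The proof uses no grid theorem,
no irrelevant vertices, and no logic.
\end{abstract}

\section{Introduction}
A drawing of a graph without crossings, if there is one, can be found in linear
time \cite{HT,MM}, whereas minimizing the number of crossings is NP-hard
\cite{GJ}. Answering a question of Downey and Fellows, Grohe \cite{Gr} showed
that for each fixed $k$ one can test in quadratic time whether $k$ crossings
suffice, and construct such a drawing if they do. His proof combines the
Excluded Grid Theorem of Robertson and Seymour, a linear time version of it
obtained by extending Bodlaender's tree-decomposition algorithm, Thomassen's
theorem on flat grids, and Courcelle's theorem on monadic second-order logic.
We prove the same result (Theorem~\ref{theo:main}) without any of these. Our
tools are Euler's formula, Kuratowski's theorem, planarity testing, and the
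textbook tree-decomposition of a planar graph of small radius.

Several other proofs are known. Kawarabayashi and Reed \cite{KR} outlined a
linear time algorithm, which relies on embedding graphs in surfaces and on
Courcelle's theorem. Colin de Verdi\`ere and Magnard \cite{CM} obtained time
$2^{\mathrm{poly}(k)}n^2$ from an algorithm for embedding graphs in
two-dimensional complexes; it avoids logic, but still has to find large grids.
(See \cite{CH} for extensions and a survey.) Lokshtanov, Panolan, Saurabh,
Sharma, Xue, and Zehavi \cite{LPSSXZ} reached time $2^{O(k\log k)}n$, building
on the vertex planarization algorithm of \cite{JLS}. These algorithms are faster
than ours. All of them follow Grohe's plan of locating parts of the graph that
do not matter and removing them until the tree-width is small.

We take a different route. Suppose that we already have a drawing with somewhat
more than $k$ crossings. We divide it into concentric levels and cut the graph
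along regularly spaced levels. The slices have small tree-width, and the central
observation is that, for a suitable offset of the cuts, \emph{the crossing
number is additive over the slices}, provided that edges touching the cuts may
not be crossed (Lemma~\ref{lem:add}). A short dynamic program then solves the
problem on the slices. The drawing we started from comes from recursion: Euler's
formula provides an edge that can be deleted and later put back, into any
drawing with at most $k$ crossings, at the price of $O(k)$ new ones.

The individual techniques have well-known sources. The recursion is iterative
compression \cite{RSV}, which Marx and Schlotter \cite{MS} applied to vertex
planarization. Putting an edge back along a short path of low degree vertices
is an idea of Richter and Thomassen \cite{RT}, from their work on
crossing-critical graphs. Slicing with a variable offset is Baker's technique
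\cite{Ba,Ep}; Golovach, Kolliopoulos, Stamoulis, and Thilikos \cite{GKST} use
slices similar to ours to search for irrelevant vertices. Uncrossable edges
appear in \cite{Gr}, as does the suggestion of a dynamic program based on
Kuratowski's theorem. Our way of carrying it out is in the spirit of the test
sets of Fellows and Langston \cite{FL}.

\section{Preliminaries}
Graphs may have parallel edges, which form cycles of length two, but no loops.
We write $V^G$ and $E^G$ for the vertex set and edge set of $G$, and ``linear''
refers to the size $|V^G|+|E^G|$. To \emph{suppress} a vertex of degree two
with distinct neighbors is to replace it by an edge joining them.

\subsection{Drawings and Crossing Numbers.}
In a \emph{drawing}, the vertices are distinct points of the plane and each edge
is a simple polygonal arc between its ends that avoids the other vertices. Two
edges share only finitely many points, and a point that is not a vertex lies on
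at most two edges. If it lies on two, it is a \emph{crossing}, and the two edges
are \emph{crossed}. We add a point at infinity, so that both sides of a simple
closed curve are discs. Turning every crossing into a vertex of degree four
gives a plane graph, the \emph{planarization}; this is how our algorithms store
drawings.

For $X\subseteq E^G$, let $\crn(G,X)$ be the least number of crossings in a
drawing of $G$ whose crossed edges all belong to $X$, or $\infty$ if there is no
such drawing. For a subgraph $H$ we abbreviate $\crn(H,X\cap E^H)$ by
$\crn(H,X)$. The \emph{crossing number} is $\crn(G):=\crn(G,E^G)$.\footnote{In
\cite{Gr}, two edges may cross at most once. It is well known that drawings with
the minimum number of crossings have this property, and our final algorithm
returns such a drawing.}

\subsection{Routings.}\label{sub:rout}
A graph is planar if and only if it contains no subdivision of $K_5$ or
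$K_{3,3}$ (Kuratowski's theorem). In linear time one can test planarity and find
a plane embedding \cite{HT,MM}.

To express crossings in terms of planarity, fix a set $Z$ of $k$ new vertices.
An \emph{$X$-routing} $\rho$ of $G$ replaces some edges of $X$ by paths with the
same ends and with inner vertices in $Z$, using each $z\in Z$ at most twice in
total. Thus at most $2k$ edges are rerouted. Call the resulting graph, with
vertex set $V^G\cup Z$, $G^\rho$. Then
\begin{equation}\label{eq:rout}
\crn(G,X)\le k\iff G^\rho\text{ is planar for some $X$-routing $\rho$.}
\end{equation}
Indeed, given a drawing we name its crossings by elements of $Z$. Conversely, a
plane embedding of $G^\rho$ yields a drawing of $G$ whose crossings are the
elements of $Z$ used twice. If $k$ and $|X|$ are bounded, so is the number of
$X$-routings. By trying them all we can then find a drawing witnessing
$\crn(G,X)\le k$, or see that there is none, in linear time. We refer to this as
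\emph{exhaustive search}.

\subsection{Bridges.}
Let $C$ be a cycle in a graph $H$. A \emph{bridge} of $C$ is either a chord of
$C$ with its ends, or a component of $H-V^C$ together with its edges to $C$ and
their ends. The vertices of a bridge on $C$ are its \emph{attachments}. In a
drawing in which no edge of $C$ is crossed, each bridge lies on one side of $C$.
The next lemma carries a classical step of planarity testing \cite{AP} over to
drawings with crossings.

\begin{lem}\label{lem:bridge}
Let $X\subseteq E^H$, and let $C$ be a cycle of $H$ with no edge in $X$. Suppose
that $H$ has some drawing in which $C$ is uncrossed and distinct bridges of $C$
do not cross each other. Then $\crn(H,X)\le\sum_B\crn(C\cup B,X)$, where $B$
ranges over the bridges of $C$.
\end{lem}

\begin{proof}
We may assume that the sum is finite. We redraw the bridges one at a time. The
drawing of a bridge $B$, without its attachments, is connected and avoids $C$
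and the other bridges. So the drawing of $B$ contains a tree that has all
attachments as leaves. Erase $B$, except for its attachments, and thicken this
tree to a closed disc $D$ that meets the remaining drawing exactly in the
attachments. Since $D$ lies on one side of $C$, they have the same cyclic order
on the boundary of $D$ as on $C$.

In a drawing attaining $\crn(C\cup B,X)$, the bridge $B$ lies in a closed disc
bounded by $C$. Map this disc homeomorphically onto $D$, sending each attachment
to itself, and take the image of $B$ as its new drawing. Now $B$ has
$\crn(C\cup B,X)$ crossings, all between edges of $X$, and it still crosses
neither $C$ nor any other bridge.
\end{proof}

\subsection{Tree-Decompositions.}
A \emph{tree-decomposition} of $H$ is a tree whose nodes carry \emph{bags} of
vertices of $H$, such that the ends of each edge lie in a common bag and the
bags containing any given vertex form a nonempty subtree. Its \emph{width} is
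the largest size of a bag minus one. All our decompositions have linearly many
nodes. We need only one fact about them.

\begin{fact}[{see \cite[Lemma~4]{Ep}}]\label{fact:td}
For fixed $h$, given a planar graph and a rooted spanning tree of height at most
$h$, one can compute a tree-decomposition of width at most $3h$ in linear time.
\end{fact}

To construct it, discard parallel edges and triangulate. The nodes are the
triangles, two being adjacent if they share an edge outside the spanning tree.
The bag of a triangle consists of the tree paths from its three corners to the
root.

\section{The Algorithm}
Let $k\ge1$ be fixed, and put $c:=3k+36$. Most of this section is devoted to
solving the following \emph{compression problem} in linear time.

\begin{center}
\fbox{\begin{tabular}{rp{11cm}}
\textit{Input:}&A connected graph $G$ and a drawing $\Delta$ of $G$ with at most
$c$ crossings.\\
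\textit{Problem:}&Find a drawing of $G$ with at most $k$ crossings, or report
that $\crn(G)>k$.
\end{tabular}}
\end{center}

Phase~I cuts $G$ into slices, and Phase~II determines which edges of the slices
should be crossed. Afterwards we show how to come by the drawing $\Delta$.

\subsection*{Phase I.}
Let $P$ be the planarization of $\Delta$. Extend $P$ to a plane graph $R$ by
placing a new vertex in each face and joining it to all vertices of that face.
Starting at any vertex of $P$, run a breadth-first search along the new edges
only. This gives a spanning tree $T$ of $R$. The \emph{level} $\ell(v)$ of a
vertex $v$ of $P$ is half its depth in $T$. Levels are integers, and they differ
by at most one for vertices on a common face of $P$, in particular for adjacent
vertices.

\begin{lem}\label{lem:level}
If $\ell(u)<i<\ell(v)$, then $u$ and $v$ lie on different sides of some cycle of
$P$ all of whose vertices have level $i$.
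\end{lem}

\begin{proof}
Color a face of $P$ black if it has a vertex of level less than $i$, and white
otherwise. Vertices of black faces have level at most $i$, and vertices of white
faces have level at least $i$. Hence all faces at $u$ are black, all faces at
$v$ are white, and an edge between a black and a white face has both ends on
level $i$. Every vertex meets an even number of these edges, so they can be
partitioned into cycles. A curve in general position from $u$ to $v$ changes
color an odd number of times, and therefore crosses one of the cycles an odd
number of times.
\end{proof}

Let $p:=3c+4k+1$. A residue $s$ modulo $p$ is \emph{admissible} if no crossing
of $\Delta$ has level congruent to $s-1$, $s$, or $s+1$. Let $X_s$ be the set of
edges of $G$ neither of whose ends has level congruent to $s$.

\begin{lem}\label{lem:shift}
If $\crn(G)\le k$, then $\crn(G,X_s)\le k$ for some admissible $s$.
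\end{lem}

\begin{proof}
At most $3c$ residues are inadmissible. In a drawing with at most $k$ crossings,
the crossed edges have at most $4k$ ends, and each end rules out one residue.
\end{proof}

Fix an admissible $s$. The integers congruent to $s$ are the \emph{seam levels},
and the vertices on these levels are the \emph{seam vertices}. The components
left when all seam vertices are deleted from $G$ are the \emph{pieces}; so $X_s$
is the set of edges of the pieces. For a seam level $i$, the \emph{slice} $W_i$
is the subgraph of $G$ induced by its vertices of levels $i,\ldots,i+p$. Let $W$
be the \emph{disjoint} union of the slices, so that each seam vertex has two
copies in $W$. Admissibility has three consequences.
\begin{enumerate}
\item[(a)] Every edge at a seam vertex is uncrossed in $\Delta$, because the
ends of a crossed edge are adjacent in $P$ to crossings.
\item[(b)] Every piece lies strictly between two consecutive seam levels,
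because it is drawn as a connected subgraph of $P$ that avoids the seam levels.
Thus each piece belongs to exactly one slice, and we may regard $X_s$ as a set
of edges of $W$.
\item[(c)] If $i$ is a seam level, then a cycle of $P$ on level $i-1$, $i$, or
$i+1$ is an uncrossed cycle of $G$.
\end{enumerate}

\begin{lem}\label{lem:piece}
Two edges that cross each other in $\Delta$ belong to the same piece.
\end{lem}

\begin{proof}
Let $e$ and $f$ cross at $x$. By (a), each belongs to a piece. As $G$ is
connected, there is a walk from an end of $e$ to an end of $f$; choose one with
the fewest visits to seam vertices. Suppose that it visits a seam vertex $v$, of
level $i$. One of the levels $i\pm1$ lies strictly between $i$ and $\ell(x)$. By
Lemma~\ref{lem:level} and (c), that level contains an uncrossed cycle $C$ of $G$
separating $x$ from $v$. Each end of the walk lies on $C$ or on the same side as
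$x$. So the walk visits a vertex of $C$ before its visit to $v$, and again after
it. Replacing the section in between by a path in $C$ reduces the number of
visits to seam vertices, a contradiction.
\end{proof}

We can now show that nothing is lost by cutting $G$ apart.

\begin{lem}\label{lem:add}
For every $X\subseteq X_s$ we have $\crn(G,X)=\crn(W,X)$.
\end{lem}

\begin{proof}
A drawing of $G$ restricts to a drawing of each slice, and by (b) a crossing of
two edges of $X$ is inherited by at most one slice. Hence
$\crn(W,X)\le\crn(G,X)$.

For the converse, assume that $\crn(W,X)$ is finite and fix a drawing $\Gamma$
of $W$ attaining it. For a set $\cJ$ of pieces, let $G_\cJ$ be the subgraph of
$G$ induced by these pieces and all seam vertices. Let $\mu(\cJ)$ count the
crossings of $\Gamma$ both of whose edges lie in pieces from $\cJ$. We prove
\[
\crn(G_\cJ,X)\le\mu(\cJ)
\]
by induction on $|\cJ|$. For the set of all pieces, this is the desired
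inequality.

Suppose first that all pieces of $\cJ$ lie in one slice $W_i$. By (a), an edge
at a seam vertex changes the level by at most one. So $G_\cJ$ is the disjoint
union of a subgraph of $W_i$ and of the graphs induced by the seam levels other
than $i$ and $i+p$. We draw the former as in $\Gamma$, and the latter are planar
by (a).

Otherwise, some seam level lies between two pieces $J,J'\in\cJ$. By
Lemma~\ref{lem:level} and (c), it contains a cycle $C$ of $G_\cJ$ that is
uncrossed in $\Delta$ and separates $J$ from $J'$. No edge of $C$ is in $X$. For
a bridge $B$ of $C$ in $G_\cJ$, let $\cJ_B$ be the set of pieces contained in
$B$, so that $C\cup B\subseteq G_{\cJ_B}$. Every piece of $\cJ$ belongs to
exactly one $\cJ_B$. No $\cJ_B$ contains both $J$ and $J'$, so the induction
hypothesis applies to each of them. By Lemma~\ref{lem:piece}, distinct bridges
do not cross in $\Delta$. Now Lemma~\ref{lem:bridge} gives
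\[
\crn(G_\cJ,X)\le\sum_B\crn(G_{\cJ_B},X)\le\sum_B\mu(\cJ_B)\le\mu(\cJ).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:width}
The graph $W$ and a tree-decomposition of it of width at most $w:=6p+3+4c$ can
be computed in linear time.
\end{lem}

\begin{proof}
For a nonempty slice $W_i$, take the subgraph of $R$ induced by the vertices of
depths $2i,\ldots,2i+2p$ in $T$. If $i>0$, add a new root adjacent to the
vertices of depth $2i$. The resulting graph is planar, since the new root can be
obtained by contracting the top of $T$. It has a spanning tree of height at most
$2p+1$, and it contains all vertices and all uncrossed edges of $W_i$. Apply
Fact~\ref{fact:td}, restrict the bags to $W_i$, and add to every bag the at most
$4c$ ends of the edges of $W_i$ that are crossed in $\Delta$. Finally, link the
trees of the different slices into one tree. Each vertex and each edge of $R$ is
used for at most two slices, so the total time is linear.
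\end{proof}

\subsection*{Phase II.}
By \eqref{eq:rout}, we have to search for an $X_s$-routing that makes $W$
planar. We do so along the tree-decomposition, keeping for each partial routing
a bounded amount of information about its effect on planarity.

A \emph{$B$-graph} is a graph whose vertex set contains the set $B$, its
\emph{boundary}. The other vertices are \emph{private}, and their names are
immaterial. The \emph{sum} $M+K$ of two $B$-graphs is their disjoint union with
the two copies of $B$ identified. A set $\cA$ of $B$-graphs \emph{represents} a
$B$-graph $M$ if, for every $B$-graph $K$,
\[
M+K\text{ is planar}\iff A+K\text{ is planar for all }A\in\cA.
\]
A $B$-graph is \emph{small} if it has no parallel edges and at most six private
vertices. There are only $2^{O(|B|^2)}$ small $B$-graphs. We use three rules.
\begin{description}
\item[Sum.] If $\cA_1$ and $\cA_2$ represent $M_1$ and $M_2$, then
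$\{A_1+A_2\mid A_1\in\cA_1,\,A_2\in\cA_2\}$ represents $M_1+M_2$. This follows
by applying the definition twice.

\item[Change of boundary.] A $B$-graph $M$ becomes a $B'$-graph $M_{B'}$ if we
make the vertices of $B\setminus B'$ private and add those of $B'\setminus B$ as
new isolated vertices. If $\cA$ represents $M$, then $\{A_{B'}\mid A\in\cA\}$
represents $M_{B'}$. The reason is that $A_{B'}+K\cong A+K_B$ for every
$B$-graph $A$ and every $B'$-graph $K$.

\item[Shrinking.] A set $\cA$ representing $M$ still does so if we replace each
$A\in\cA$ by all small $B$-graphs $A'$ obtainable from $A$ by deleting edges and
by deleting or suppressing private vertices.

Indeed, if $A+K$ is planar, then so is each $A'+K$. If it is not, it contains a
subdivision $S$ of $K_5$ or $K_{3,3}$. Delete from $A$ all edges and private
vertices outside $S$, and suppress the private vertices that now have degree
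two. This turns $A$ into a $B$-graph $A'$, and $S$ into a subdivision
$S'\subseteq A'+K$ of $K_5$ or $K_{3,3}$. All edges of $A'$ are in $S'$, and all
its private vertices are branch vertices of $S'$. So $A'$ is small, and $A'+K$
is not planar.
\end{description}

\begin{lem}\label{lem:dp}
Given a graph $H$, a set $X\subseteq E^H$, and a tree-decomposition of $H$ of
width at most $w$, one can in linear time find an $X$-routing $\rho$ with
$H^\rho$ planar, or report that there is none.
\end{lem}

\begin{proof}
Root the decomposition. For each edge $uv$, attach a new leaf with bag
$\{u,v\}$, which \emph{carries} this edge, to a node whose bag contains $u$ and
$v$. (The lower of the topmost nodes for $u$ and for $v$ will do.) By
duplicating nodes, arrange that every node has either at most one child, or two
children with the same bag as itself. For a node $t$, let $H_t$ consist of the
vertices in the bags, and the edges carried by the leaves, of the subtree rooted
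at $t$. Let $B_t$ be the bag of $t$ together with $Z$.

For each $X$-routing $\rho$ of $H_t$ we define a set $\cA_t(\rho)$ of small
$B_t$-graphs that represents $H_t^\rho$. At a leaf, it is $\{H_t^\rho\}$. At any
other node, $H_t^\rho$ arises from the corresponding graphs at the children by a
change of boundary or by a sum. We apply the matching rule to the children's
sets, and then shrink.

The \emph{state} of $\rho$ at $t$ consists of $\cA_t(\rho)$ and, for each
$z\in Z$, the number of times $\rho$ uses $z$. It is determined by the states at
the children. Routings at two siblings combine to a routing at their parent
exactly if together they use each $z$ at most twice, and this too can be read
off their states. Since $|B_t|\le w+1+k$, the number of possible states is
bounded. So we can compute bottom-up, in constant time per node, all states that
occur, and for each of them one routing, stored as a list of at most $2k$
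rerouted edges. At the root $t$, taking $K$ edgeless shows that $H^\rho$ is
planar if and only if all members of $\cA_t(\rho)$ are.
\end{proof}

\subsection*{Computing the Drawing.}
For each admissible $s$, we compute $W$ by Lemma~\ref{lem:width} and apply
Lemma~\ref{lem:dp} to $W$ and $X_s$. If no routing is found for any $s$, then
$\crn(G)>k$ by \eqref{eq:rout} and Lemmas~\ref{lem:shift} and~\ref{lem:add}.
Otherwise, let $Y\subseteq X_s$ be the set of edges rerouted by a routing that
was found. Lemma~\ref{lem:add}, applied this time to $Y$, shows that
$\crn(G,Y)=\crn(W,Y)\le k$. As $|Y|\le2k$, exhaustive search finds a drawing of
$G$ with at most $k$ crossings. Note that the algorithm never has to perform the
redrawing of Lemma~\ref{lem:bridge}. We have shown:

\begin{cor}\label{cor:compress}
The compression problem can be solved in linear time.
\end{cor}

\subsection*{The Recursion.}
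A \emph{bypass} of an edge $e$ of $G$ is a path in $G-e$ between the ends of $e$
that has at most four inner vertices, each of degree at most $11$ in $G$. The
following is a crude version of a lemma of Richter and Thomassen \cite{RT}. We
prove it with Lebesgue's weights \cite{Le}.

\begin{lem}\label{lem:bypass}
Let $G$ be a connected graph with more than $84k$ edges, minimum degree at least
three, and $\crn(G)\le k$. Then some edge of $G$ has a bypass.
\end{lem}

\begin{proof}
Consider the planarization of a drawing with at most $k$ crossings, and let it
have $n'$ vertices, $m'$ edges, and $q$ faces. Give each of the $d$ corners at a
vertex of degree $d$ the weight $\frac12-\frac1d\ge\frac16$. By Euler's formula,
the total weight is $m'-n'<q$. There are $2m'$ corners, so $q>m'/3>28k$, that
is, $\frac76(q-4k)>q$. At least $q-4k$ faces are incident with no crossing, so
the corners of one of these faces weigh less than $\frac76$ in total.

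Since no vertex has degree one, the boundary of this face contains a cycle $C$.
It is a cycle of $G$, of length at most six. Call a vertex \emph{big} if its
degree is at least $12$, so that each of its corners weighs at least
$\frac5{12}$. Three big vertices on $C$ would contribute at least $\frac76$, and
so would two big vertices and two further vertices. Hence $C$ has at most one
big vertex, or it has two and its length is at most three. In both cases some
edge $e$ of $C$ is incident with all big vertices of $C$, and $C-e$ is a bypass
of $e$.
\end{proof}

A bypass, if there is one, can be found in linear time. There are only linearly
many paths with at most four inner vertices, all of degree at most $11$. We list
them, single edges included, and bucket sort them by their pairs of ends.

The following procedure takes a connected graph $G$ and either draws it with at
most $k$ crossings or rejects it. It rejects whenever a recursive call does.
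\begin{enumerate}
\item If $G$ has at most $84k$ edges, use exhaustive search with $X=E^G$.
\item Otherwise, if $G$ has a vertex of degree at most two, suppress it if it
has two distinct neighbors, and delete it if not. Draw the resulting graph
recursively, and restore the vertex without new crossings.
\item Otherwise, find an edge $e$ with a bypass $Q$, rejecting if there is none.
Draw $G-e$ recursively, insert $e$ alongside $Q$, and solve the compression
problem for the resulting drawing.
\end{enumerate}

In detail, the insertion works as follows. In the planarization of the drawing
of $G-e$, the image of $Q$ contains a path between the ends of $e$. Its inner
vertices are at most four vertices of degree at most $11$ and at most $k$
crossings. We draw $e$ closely along one side of this path, crossing at most
$d-2$ edges near each inner vertex of degree $d$. The resulting drawing has at
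most $k+4\cdot9+2k=c$ crossings, as the compression problem requires.

Each recursive call is made on a connected graph with fewer edges and no larger
crossing number. Together with Lemma~\ref{lem:bypass} and
Corollary~\ref{cor:compress}, this shows that the procedure rejects only if
$\crn(G)>k$. The recursion has depth at most $|E^G|$ and takes linear time per
call, so the total time is quadratic in the size of $G$.

Finally, let $G$ be an arbitrary graph with $n$ vertices and $m$ edges. From
each class of more than $2k+1$ parallel edges we keep only $2k+1$. In a drawing
with at most $k$ crossings one of these is uncrossed, and the discarded edges
can be added next to it at no cost. If more than $(2k+1)(3n+k)$ edges remain, we
reject, because a simple graph of crossing number at most $k$ has at most $3n+k$
edges. Otherwise, we test each component for planarity and, if necessary, run
the procedure on it with the bounds $1,\ldots,k$ in turn until it succeeds. This
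yields an optimal drawing of the component or shows that $\crn(G)>k$. The
crossing number is additive over components, so we obtain:

\begin{theo}[Grohe \cite{Gr}]\label{theo:main}
Let $k\ge0$ be fixed. Given a graph $G$ with $n$ vertices and $m$ edges, one can
decide in time $O(n^2+m)$ whether $\crn(G)\le k$, and if so, compute a drawing
of $G$ in the plane with exactly $\crn(G)$ crossings.
\end{theo}

The term $m$ only pays for reading and writing parallel edges.

\subsection*{Uniformity.}
Every step above is explicit, so $k$ may be made part of the input. The numbers
$c$, $p$, and $w$ are $O(k)$. An exhaustive search tries $(k+1)^{O(k)}$
routings. In Lemma~\ref{lem:dp} there are $2^{2^{O(k^2)}}$ states, and shrinking
is applied, by brute force, only to graphs of size $O(k^2)$. The running time is
therefore $O(f(k)\cdot n^2+m)$ with $f(k)=2^{2^{O(k^2)}}$. This is a bound of
the doubly exponential form stated in \cite{Gr}.

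\section{Conclusions}
The fixed-parameter tractability of the crossing number does not depend on the
theory of graph minors. A drawing with few crossings shows where the graph can
be cut, and Euler's formula keeps such a drawing available throughout a
recursion.

Our algorithm is slower than that of \cite{LPSSXZ} for two separate reasons. Its
doubly exponential dependence on $k$ comes from Lemma~\ref{lem:dp} alone. Its
second factor $n$ comes from restoring the edges one at a time. Since the proof
of Corollary~\ref{cor:compress} works for every constant $c$, a simple linear
time method for drawing a graph of crossing number at most $k$ with any bounded
number of crossings would give a simple exact algorithm that runs in linear
time.

\end{document}
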